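\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\begin{document}

\title{Balanced Chore Division, Price Brackets, and Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Indivisible tasks often have to be divided so that everybody receives the same number of them. For goods with additive valuations there is always such a balanced allocation that is envy free up to one item (EF1) and fractionally Pareto optimal (fPO). Cookson, Shah, and Verma asked whether the same holds for chores. We show that it does. The proof splits every agent into unit-demand bidders with interlocking reserve prices and maximum prices. It also yields EF1 and fPO allocations of goods that come in several copies, with individual limits on each agent's bundle and without exceeding any supply. We also show that finding a balanced EF1 and fPO allocation is PPAD-hard, for goods and for chores, even if all values are written in unary. This answers a second question of the same authors: there is no pseudopolynomial algorithm unless PPAD is contained in FP.
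\end{abstract}

\section{Introduction}\label{sec:intro}

In a fair division problem $m$ indivisible items have to be divided among $n$ agents with additive valuations. The items are \emph{goods} if the agents want them, and \emph{chores} if they do not. Typical chores are night shifts, referee reports, and teaching duties. In these examples the allocation usually has to be \emph{balanced}, that is, the numbers of items given to any two agents may differ by at most one.

One would like the allocation to be both fair and efficient. The standard notion of fairness is \emph{envy freeness up to one item} (EF1): any envy disappears when one good is removed from the envied bundle, or one chore from the envious agent's own bundle. A strong notion of efficiency is \emph{fractional Pareto optimality} (fPO): not even a lottery over feasible allocations makes some agent better off and no agent worse off.

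Without constraints the two requirements are compatible. For goods, Caragiannis et al.~\cite{CKM19} proved this for EF1 and Pareto optimality. Barman, Krishnamurthy, and Vaish~\cite{BKV18} extended it to fPO and found EF1 and Pareto optimal allocations in pseudopolynomial time. For chores, existence was proved much later by Mahara~\cite{M25}. For balanced allocations of goods, Kawase and Mahara~\cite{KM26} treated special classes of valuations, and Cookson, Shah, and Verma~\cite{CSV26} proved existence for all additive valuations. They left open whether a balanced EF1 and fPO allocation of \emph{chores} always exists (their Open Question~4), and whether the allocation for goods can be computed in pseudopolynomial time (their Open Question~6).

If all bundles have the same size, one may try to turn chores into goods by subtracting their costs from a constant. This preserves efficiency but not fairness.

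\begin{example}\label{ex:shift}
Two agents have the same costs $1,1,1,1,2,0,0,0$ for eight chores. Agent~$1$ gets the first four and agent~$2$ gets the rest. The allocation is not EF1, because $4-1>2$. If each cost $d$ is replaced by the value $C-d$ with $C\ge 2$, then it is EF1, because $4C-4\ge(4C-2)-C$.
\end{example}

We answer the first question positively and the second negatively. Our rounding step resembles the treatment of budgets in matching markets by D\"utting, Henzinger, and Weber~\cite{DHW13}. There a budget is a maximum price for a single purchase. Maximum prices and reserve prices only remove edges from the graph of first choices. An envy free outcome is therefore still found by alternating trees, and the only obstacle is an overdemanded set.

A bound on an agent's \emph{total} spending has no such structure, but it can be imitated. Split the agent into unit-demand bidders, and let the reserve price of each bidder be the maximum price of the next. Whatever these bidders buy costs at least the sum of their reserve prices. Without the most expensive item it costs at most that sum. So the sum acts as a budget that is met up to one item. We use a fixed point theorem to make these budgets equal while no set is overdemanded. For chores we place the brackets on the agent's costs and add the agent's surplus to the budget. This combination is what overcomes the difficulty in Example~\ref{ex:shift}.

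Several ingredients come from earlier work. Rounding along sorted unit slots is due to Shmoys and Tardos~\cite{ST93}, and Budish et al.~\cite{BCKM13} used it for fair assignment. Certifying EF1 through prices is from~\cite{BKV18}. A fixed point over welfare weights is used in~\cite{M25}, and the proof for goods in~\cite{CSV26} combines one with an interlacing of prices. Our hardness proof adapts a reduction of Tr\"obst and Vazirani~\cite{TV24} for exactly envy free lotteries so that it tolerates a small amount of envy.

Capacity constraints that cover chores were considered by Shoshan, Hazon, and Segal-Halevi~\cite{SHS23}, whose result is for two agents. Igarashi and Meunier~\cite{IM25} allow $n$ agents, but may have to reallocate $n(n-1)$ items to remove an agent's envy. Our guarantee is one item for every $n$.

Goods with several copies, of which an agent may take only one, arise in course allocation and were studied by Gafni et al.~\cite{GHLT23}. Budish~\cite{B11} obtains EF1 for general preferences, but meets the supplies only approximately. Cookson, Ebadian, and Shah~\cite{CES25} obtain Pareto optimality and a factor-$1/2$ relaxation of EF1 under matroid constraints. For additive valuations with limits on copies and bundle sizes we obtain exact feasibility, exact EF1, and fPO.

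In short: (1) Every chores instance has a balanced allocation that is EF1 and fPO. (2) Finding such an allocation, of chores or of goods, is PPAD-hard for unary values. (3) The existence result extends to goods with copies and individual capacities.

\section{Problem Statement}\label{sec:problem}

Let $I$ be a set of $n$ agents and $J$ a set of $m$ items. An item may have several copies. A \emph{fractional bundle} is a vector $y\in\mathbb{R}_{\ge0}^J$, its \emph{size} is $|y|=\sum_j y_j$, and agent $i$ values it at $v_i\cdot y=\sum_j v_{i,j}y_j$. We write $e_j$ for one copy of item $j$. The fractional bundles that agent $i$ may receive form the nonempty polytope
\[
P_i=\{y : 0\le y_j\le u_{i,j}\text{ for all } j,\ \ a_i\le |y|\le b_i\}.
\]
A \emph{fractional allocation} $x=(x_i)_{i\in I}$ has $x_i\in P_i$ for all $i$ and $s_j^-\le\sum_i x_{i,j}\le s_j^+$ for all $j$. All bounds $u_{i,j},a_i,b_i,s_j^-,s_j^+$ are nonnegative integers. An \emph{allocation} is an integral fractional allocation, and we assume that one exists. We use capital letters for integral bundles and allocations.

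The \emph{balanced} case is $u_{i,j}=s_j^-=s_j^+=1$, $a_i=\lfloor m/n\rfloor$, and $b_i=\lceil m/n\rceil$. The unconstrained case is the same with $a_i=0$ and $b_i=m$.

An allocation $X$ is \emph{fPO} if no fractional allocation $x$ has $v_i\cdot x_i\ge v_i\cdot X_i$ for all $i$, with strict inequality for some $i$. In particular, no lottery over allocations dominates $X$.

The items are \emph{chores} if $d_i=-v_i\ge0$ for all $i$. Then $X$ is \emph{EF1} if for all $i$ and $h$ either $X_i=0$ or some item $g$ in $X_i$ satisfies $d_i\cdot(X_i-e_g)\le d_i\cdot X_h$. The items are \emph{goods} if $v_i\ge0$ for all $i$. Then $X$ is \emph{EF1} if for all $i$ and $h$ either $X_h=0$ or some item $g$ in $X_h$ satisfies $v_i\cdot X_i\ge v_i\cdot(X_h-e_g)$.

We fix three constants. Consider the finitely many integral vectors $Y$ with $0\le Y_j\le\max_h u_{h,j}$ for all $j$. Let $D$ be the largest number $|v_i\cdot Y|$. Let $\gamma>0$ be smaller than every positive difference $v_i\cdot Y-v_i\cdot Y'$. Finally, let $\delta$ satisfy
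\begin{equation}\label{eq:delta}
0<\delta\,(D+\gamma)<\gamma/n .
\end{equation}
Note that $\delta<1/n$, and that $|v_i\cdot y|\le D$ for all $i,h$ and $y\in P_h$.

\section{Preliminaries}\label{sec:prelim}

Given \emph{weights} $w\in(0,1]^I$ and \emph{prices} $p\in\mathbb{R}^J$, the \emph{surplus} of agent $i$ is
\[
U_i(w,p)=\max_{y\in P_i}\,(w_iv_i-p)\cdot y .
\]
The maximizers are the agent's \emph{first choices}. A negative price is a wage. A fractional allocation $x$ and prices $p$ form an \emph{equilibrium for $w$} if (1) every $x_i$ is a first choice, and (2) $\sum_i x_{i,j}=s_j^+$ when $p_j>0$ and $\sum_i x_{i,j}=s_j^-$ when $p_j<0$.

Let $W(w)$ be the maximum of $\sum_i w_iv_i\cdot x_i$ over fractional allocations, and let
\[
\Lambda(w,p)=\sum_i U_i(w,p)+\sum_j\max(p_js_j^-,\,p_js_j^+).
\]
Both functions are continuous, and $\Lambda$ is convex in $p$. Adding and subtracting $\sum_i p\cdot x_i$ gives the following.

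\begin{fact}\label{fact:dual}
For every fractional allocation $x$ and all prices $p$ we have $\sum_i w_iv_i\cdot x_i\le\Lambda(w,p)$, with equality if and only if $(x,p)$ is an equilibrium for $w$.
\end{fact}

\begin{lemma}\label{lem:prices}
Let $B=(n+m)\max_{i,j}|v_{i,j}|$. For every $w$ there is an equilibrium with $p\in[-B,B]^J$. If $s^-=0$, then there is one with $p\in[0,B]^J$.
\end{lemma}
\begin{proof}
Let $x$ attain $W(w)$. View $x$ as a circulation on $I\cup J\cup\{\sigma\}$ with three kinds of arcs: $\sigma\to i$ with bounds $[a_i,b_i]$, $i\to j$ with bounds $[0,u_{i,j}]$, and $j\to\sigma$ with bounds $[s^-_j,s^+_j]$. The arc $i\to j$ has weight $w_iv_{i,j}$ and the other arcs have weight zero. As $x$ is optimal, its residual graph has no cycle of positive weight.

Let $\pi$ be the least nonnegative labels such that along every residual arc the label rises by at least the weight of the arc. The label of a node is the largest weight of a residual path that ends there, so $0\le\pi\le B$. Set $p_j=\pi(j)-\pi(\sigma)$ and $q_i=\pi(\sigma)-\pi(i)$. The residual arcs between $J$ and $\sigma$ give condition~(2). The other residual arcs give
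\begin{align*}
x_{i,j}<u_{i,j}&\ \Rightarrow\ w_iv_{i,j}-p_j\le q_i, & |x_i|<b_i&\ \Rightarrow\ q_i\le0,\\
x_{i,j}>0&\ \Rightarrow\ w_iv_{i,j}-p_j\ge q_i, & |x_i|>a_i&\ \Rightarrow\ q_i\ge0 .
\end{align*}
Hence for $y\in P_i$ every term on the right of
\[
(w_iv_i-p)\cdot(y-x_i)=\sum_j(w_iv_{i,j}-p_j-q_i)(y_j-x_{i,j})+q_i(|y|-|x_i|)
\]
is at most zero, which is condition~(1). If $s^-=0$, then nobody holds an item of negative price, and raising such prices to zero preserves the equilibrium.
\end{proof}

Next we define the brackets. Fix an agent $i$, a fractional bundle $y\in P_i$, and a \emph{scale} $c\in\mathbb{R}_{\ge0}^J$. The scale will be the agent's cost vector for chores and the price vector for goods. For $z\ge0$ let
\[
y[z]=\sum_{j:\,c_j>z}y_j\qquad\text{and}\qquad f_i(z)=\max\Big(0,\ a_i-\sum_{j:\,c_j\le z}u_{i,j}\Big).
\]
Then $c\cdot y=\int_0^\infty y[z]\,dz$. The integer $f_i(z)$ is the number of copies above $z$ that the bounds force on the agent, so $f_i(z)\le y[z]$. We set
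\[
L_i(y,c)=\int_0^\infty\max\big(\lceil y[z]\rceil-1,\ f_i(z)\big)\,dz,\qquad
H_i(y,c)=\int_0^\infty\lfloor y[z]\rfloor\,dz .
\]

\begin{fact}\label{fact:LH}
(1) We have $\min_{y'\in P_i}c\cdot y'\le L_i(y,c)\le H_i(y,c)\le c\cdot y$. (2) As functions of $(y,c)$, $L_i$ is lower semicontinuous and $H_i$ is upper semicontinuous.
\end{fact}
\begin{proof}
The bundle of the $a_i$ cheapest admissible copies has exactly $f_i(z)$ copies above $z$. So (1) follows by comparing integrands. For (2) let $(y^k,c^k)\to(y,c)$, and let $z$ differ from all $c_j$. For large $k$ the same items lie above $z$ in $c^k$ and in $c$. So $y^k[z]\to y[z]$, and $f_i(z)$ is eventually constant. The ceiling is lower semicontinuous and the floor is upper semicontinuous. The integrands are uniformly bounded and vanish outside a common bounded interval, so Fatou's lemma gives the claim.
\end{proof}

To see the connection with~\cite{DHW13}, let $\rho_r=\sup\{z:y[z]\ge r\}$ for $r=1,\dots,\lfloor|y|\rfloor$, with $\sup\emptyset=0$ and $\rho_0=\infty$. Then $H_i(y,c)=\sum_{r\ge1}\rho_r$. If an integral bundle $Y$ satisfies
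\begin{equation}\label{eq:bracket}
\lfloor y[z]\rfloor\le Y[z]\le\lceil y[z]\rceil\qquad\text{for all } z\ge0,
\end{equation}
then its $r$-th largest item on the scale lies between the reserve $\rho_r$ and the maximum $\rho_{r-1}$.

\begin{example}\label{ex:bracket}
Let $c=(9,5,3,1)$, $y=(\frac12,1,1,\frac12)$, and $a_i=0$. There are three bidders, with brackets $[5,\infty)$, $[3,5]$, and $[1,3]$. We have $L_i=8$ and $H_i=9$. The bundles of size three that satisfy~\eqref{eq:bracket} cost $17$ and $9$. Without their top items they cost $8$ and $4$.
\end{example}

\section{Mechanism}\label{sec:mech}

The mechanism receives an equilibrium $(x,p)$ and a scale $c_i$ for each agent. Sections~\ref{sec:chores} and~\ref{sec:goods} explain how to choose them. It leaves the prices unchanged and makes the allocation integral within the brackets.

For each agent $i$ list the items as $j_{i,1},\dots,j_{i,m}$ by nonincreasing $c_i$. The \emph{bracket network} has a node $\sigma$, a node for each item, and nodes $(i,1),\dots,(i,m)$ for each agent. We identify $(i,m+1)$ with $\sigma$. Its arcs, and a circulation $\varphi$ on them, are as follows:
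\begin{itemize}
\item the \emph{purchase arc} $(i,r)\to j_{i,r}$ carries $x_{i,j_{i,r}}$;
\item the \emph{bracket arc} $(i,r+1)\to(i,r)$ carries $x_{i,j_{i,1}}+\dots+x_{i,j_{i,r}}$;
\item the \emph{supply arc} $j\to\sigma$ carries $\sum_i x_{i,j}$.
\end{itemize}
The mechanism keeps an integer $\psi$ between $\lfloor\varphi\rfloor$ and $\lceil\varphi\rceil$ on every arc. The \emph{excess} of a node is its inflow minus its outflow under $\psi$. An \emph{alternating path} may use an arc forwards if $\psi<\lceil\varphi\rceil$ and backwards if $\psi>\lfloor\varphi\rfloor$. A \emph{maximal alternating tree} spans all nodes that can be reached from its root by alternating paths.

\begin{verse}
{\bf Bracket Method.}\\
\small
{\bf input:} equilibrium $(x,p)$ for weights $w$, scales $c_i$\\
{\bf output:} allocation $X$\\
1 \quad build the bracket network and set $\psi:=\lfloor\varphi\rfloor$ on every arc\\
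2 \quad {\bf while} some node has positive excess {\bf do}\\
3 \qquad grow a maximal alternating tree from this node\\
4 \qquad choose a node of negative excess in the tree\\
5 \qquad send one unit along the tree path to this node\\
6 \quad {\bf end while}\\
7 \quad let $X$ be the values of $\psi$ on the purchase arcs
\end{verse}

\section{Feasibility and Efficiency}\label{sec:feas}

\begin{theorem}\label{thm:round}
The Bracket Method takes $O(n^2m^2)$ steps and returns an allocation $X$ with the following properties.
\begin{enumerate}
\item[(a)] The pair $(X,p)$ is an equilibrium for $w$, and $X$ is fPO.
\item[(b)] For every agent $i$ there is an integral bundle $X_i'\in P_i$ with
\[
c_i\cdot X_i'\le L_i(x_i,c_i)\le H_i(x_i,c_i)\le c_i\cdot X_i .
\]
If $X_i\ne0$, then $X_i'\ge X_i-e_{g}$, where $g$ is an item of $X_i$ with the largest $c_{i,g}$.
\end{enumerate}
\end{theorem}
\begin{proof}
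Suppose that line~4 fails, and let $S$ be the node set of the tree. Then $S$ is overdemanded: its total excess is positive. Since the tree is maximal, $\psi\ge\varphi$ on all arcs that leave $S$, and $\psi\le\varphi$ on all arcs that enter $S$. As $\varphi$ is a circulation, the total excess of $S$ is at most zero, which is a contradiction.

The sum of the positive excesses is initially at most the number of arcs, which is $O(nm)$. Each iteration lowers it by one and takes $O(nm)$ steps. At the end $\psi$ is a circulation, so the bracket arcs and supply arcs carry the corresponding sums of $X$.

To (a): Each of the numbers $x_{i,j}$, $|x_i|$, and $\sum_i x_{i,j}$ is the value of $\varphi$ on an arc, and so it is rounded up or down. All bounds are integers. Hence $X$ satisfies them, and every bound that is tight for $x$ is tight for $X$. This gives condition~(2) of an equilibrium. It also shows that $X_i$ lies in the smallest face of $P_i$ that contains $x_i$. The first choices of agent $i$ form a face that contains $x_i$, so $X_i$ is a first choice. By Fact~\ref{fact:dual}, $X$ maximizes $\sum_i w_iv_i\cdot x_i$ over all fractional allocations. The weights are positive, so $X$ is fPO.

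To (b): Write $Y=X_i$, $y=x_i$, and $c=c_i$. The items above any threshold form a prefix of the agent's list, so~\eqref{eq:bracket} holds. Integrating its left inequality gives $c\cdot Y\ge H_i(y,c)$. If $Y=0$, take $X_i'=0$. Otherwise $(Y-e_g)[z]=\max(Y[z]-1,0)$, and by~\eqref{eq:bracket} this is at most the integrand of $L_i(y,c)$. We distinguish two cases.

\emph{Case 1:} $|Y|>a_i$. Then $X_i'=Y-e_g$ lies in $P_i$ and is as required.

\emph{Case 2:} $|Y|=a_i$. Among the items that are below their limit in $Y-e_g$, let $g'$ have the smallest $c_{g'}$. There is such an item, because $g$ is one. Let $X_i'=Y-e_g+e_{g'}\in P_i$. For $z\ge c_{g'}$ we have $X_i'[z]=(Y-e_g)[z]$. For $z<c_{g'}$ all items with $c_j\le z$ are at their limit in $X_i'$, so $X_i'[z]=f_i(z)$. Integrating gives $c\cdot X_i'\le L_i(y,c)$.
\end{proof}

\section{Envy Freeness up to One Chore}\label{sec:chores}

\begin{theorem}\label{thm:chores}
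If the items are chores and all agents have the same bounds, then there is an allocation that is EF1 and fPO. In particular, every chores instance has a balanced allocation that is EF1 and fPO.
\end{theorem}

The unconstrained case is Mahara's theorem~\cite{M25}. The proof has three steps. Lemma~\ref{lem:fixed} chooses the weights by a fixed point argument. Lemma~\ref{lem:equal} shows that this gives all agents the same guaranteed earning. Lemma~\ref{lem:ef1} shows that the Bracket Method then returns an EF1 allocation. That allocation is fPO by Theorem~\ref{thm:round}(a).

Let $\Delta=\{w:\sum_i w_i=1,\ w_i\ge\delta\text{ for all }i\}$. Let $\Pi=[-B,B]^J$. If $s^-=0$, we may take $\Pi=[0,B]^J$ instead.

\begin{lemma}\label{lem:fixed}
For each agent $i$ let $c_i:\Pi\to\mathbb{R}^J_{\ge0}$ and $\theta_i:\Delta\times\Pi\times\mathbb{R}^I\to\mathbb{R}$ be continuous. Then there are weights $w\in\Delta$, an equilibrium $(x,p)$ for $w$ with $p\in\Pi$, and numbers
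\[
t_i\in[L_i(x_i,c_i(p)),\,H_i(x_i,c_i(p))]
\]
such that $\theta_i(w,p,t)=\max_h\theta_h(w,p,t)$ for every agent $i$ with $w_i>\delta$.
\end{lemma}
\begin{proof}
Let $\mathcal{X}$ be the polytope of fractional allocations, and let $M$ be an upper bound on $c_i(p)\cdot x_i$ over all $i$, $p\in\Pi$, and $x\in\mathcal{X}$. Map a point $(w,x,p,t)$ of the compact convex set $\Delta\times\mathcal{X}\times\Pi\times[0,M]^I$ to the set of all $(w',x',p',t')$ in this set such that
\begin{enumerate}
\item[(i)] $w'$ maximizes $\sum_i w_i'\,\theta_i(w,p,t)$ over $\Delta$,
\item[(ii)] $\sum_i w_iv_i\cdot x_i'=W(w)$,
\item[(iii)] $\Lambda(w,p')\le W(w)$, and
\item[(iv)] $L_i(x_i,c_i(p))\le t_i'\le H_i(x_i,c_i(p))$ for all $i$.
\end{enumerate}
Each condition defines a nonempty convex set. For (iii) this follows from Lemma~\ref{lem:prices} and Fact~\ref{fact:dual}, and for (iv) from Fact~\ref{fact:LH}(1). The graph of the map is closed, by continuity for (i)--(iii) and by Fact~\ref{fact:LH}(2) for (iv). Kakutani's theorem gives a fixed point $(w,x,p,t)$.

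By (ii), (iii), and Fact~\ref{fact:dual}, $(x,p)$ is an equilibrium for $w$. If $w_i>\delta$ and $\theta_i<\theta_h$, then moving a little weight from $i$ to $h$ would contradict~(i).
\end{proof}

We apply the lemma with the scales $c_i=d_i$ and with
\[
\theta_i=U_i(w,p)+w_i(t_i-\gamma).
\]
Fix the resulting $w,x,p,t$ and write $U_i=U_i(w,p)$. An agent who takes a bundle $y$ earns $-p\cdot y$. All agents have the same polytope $P$, so
\begin{equation}\label{eq:earn}
-p\cdot y\le U_i+w_i\,d_i\cdot y\qquad\text{for all } i\in I \text{ and } y\in P,
\end{equation}
with equality if $y$ is a first choice of agent $i$.

\begin{lemma}\label{lem:equal}
All $\theta_i$ are equal.
\end{lemma}
\begin{proof}
It suffices to show that all weights exceed $\delta$. Let $i$ have the largest weight. Then $w_i\ge1/n>\delta$, so $\theta_i$ is maximal. Since $x_i$ is a first choice and $d_i\cdot x_i\ge t_i$, we have
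\[
-p\cdot x_i\ge U_i+w_it_i\ge\theta_i+\gamma/n .
\]
Suppose that $w_h=\delta$. Applying~\eqref{eq:earn} to agent $h$ and the bundle $x_i$ gives $U_h\ge-p\cdot x_i-\delta D$. As $t_h\ge0$, it follows from~\eqref{eq:delta} that
\[
\theta_h\ge U_h-\delta\gamma\ge\theta_i+\gamma/n-\delta(D+\gamma)>\theta_i .
\]
This contradicts the maximality of $\theta_i$.
\end{proof}

\begin{lemma}\label{lem:ef1}
On input $(x,p)$ and $c_i=d_i$ the Bracket Method returns an EF1 allocation.
\end{lemma}
\begin{proof}
Let $X$ be the output and $\theta$ the common value of the $\theta_i$. Take agents $i$ and $h$ with $X_i\ne0$. By Theorem~\ref{thm:round}, $X_h$ is a first choice of agent $h$ and $d_h\cdot X_h\ge t_h$. Therefore
\[
-p\cdot X_h=U_h+w_h\,d_h\cdot X_h\ge\theta .
\]
Applying~\eqref{eq:earn} to agent $i$ and the bundle $X_h$ gives
\[
w_i\,d_i\cdot X_h\ge\theta-U_i=w_i(t_i-\gamma).
\]
Let $g$ be the costliest chore of agent $i$ in $X_i$. By Theorem~\ref{thm:round}(b) we have $d_i\cdot(X_i-e_g)\le d_i\cdot X_i'\le t_i$. Hence $d_i\cdot(X_i-e_g)-d_i\cdot X_h\le\gamma$. By the choice of $\gamma$ the left side is not positive.
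\end{proof}

\section{Computational Hardness}\label{sec:hard}

Only the choice of the equilibrium in Lemma~\ref{lem:fixed} is not efficient. We now show that no method is likely to be.

\begin{theorem}\label{thm:hard}
It is PPAD-hard to find a balanced allocation of goods that is EF1 and fPO, even if $n$ divides $m$ and the values are integers bounded by a polynomial in $n$. The same holds for chores.
\end{theorem}

The theorem concerns fPO. It makes no claim about Pareto optimality among integral allocations only, or about unconstrained instances.

We reduce from the market of Hylland and Zeckhauser~\cite{HZ79}. It has $N$ buyers, $N$ objects, and utilities $R_{i,j}\in[0,1]$. An \emph{$\varepsilon$-equilibrium} is a doubly stochastic matrix $\xi$ with prices $\hat p\ge0$ such that $\min_j\hat p_j=0$ and, for every buyer $i$,
\begin{enumerate}
\item[(1)] $\hat p\cdot\xi_i\le1+\varepsilon$, and
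\item[(2)] $R_i\cdot\xi_i\ge R_i\cdot y-\varepsilon$ for every probability vector $y$ with $\hat p\cdot y\le1$.
\end{enumerate}
Chen, Chen, Peng, and Yannakakis~\cite{CCPY22} proved that there is a constant $\kappa>0$ for which finding an $N^{-\kappa}$-equilibrium is PPAD-hard. Let $\varepsilon=1/\lceil2N^\kappa\rceil$. Rounding the utilities down to multiples of $\varepsilon$ loses at most $\varepsilon$ in~(2). So we assume that they are such multiples, and we look for an $\varepsilon$-equilibrium.

As in~\cite{TV24}, we add a scarce object that everybody prefers, and chains of agents with interpolating utilities. Let
\[
T=24N/\varepsilon^2,\qquad K=2NT/\varepsilon,\qquad k=12T^2,\qquad \eta=2/k .
\]
There are $K$ units of each original object and $NT$ units of a new object $*$. Each unit consists of $k$ identical items. For each buyer $i$ there are $K$ \emph{main agents}, who value an item of object $j$ at $R_{i,j}$. There are also \emph{link agents} $(i,r)$ for $r=0,\dots,T-1$, who value it at $(r/T)R_{i,j}$. Every agent values an item of $*$ at $2$.

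There are $n=N(K+T)$ agents and $kn$ items, so a balanced allocation gives each agent $k$ items. Multiplying all values by $T/\varepsilon$ makes them polynomially bounded integers. We work with the unscaled values. For the chores version replace each value $v$ by the cost $2-v$. This does not change which balanced allocations are fPO.

Take a balanced EF1 and fPO allocation of either version. Let $y_{h,j}$ be the number of items of object $j$ held by agent $h$, divided by $k$. Let $v_h$ be the agent's vector of values for the $N+1$ objects. Each $y_h$ is a probability vector, and in both versions EF1 implies
\begin{equation}\label{eq:approx}
v_h\cdot y_h\ge v_h\cdot y_{h'}-\eta\qquad\text{for all agents } h,h'.
\end{equation}
By fPO, $y$ is Pareto optimal in the polytope of fractional assignments of one unit to each agent. By linear programming duality there are weights $w_h>0$, prices $p_j$, and numbers $q_h$ with
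\begin{equation}\label{eq:support}
w_hv_{h,j}\le p_j+q_h\qquad\text{for all $h$ and $j$, with equality if } y_{h,j}>0 .
\end{equation}
They can be found in polynomial time by linear programming. Lemma~\ref{lem:normal} normalizes them, Lemma~\ref{lem:budgets} shows that all agents spend almost the same amount, and Lemma~\ref{lem:hz} extracts the equilibrium. Together these lemmas prove Theorem~\ref{thm:hard}.

\begin{lemma}\label{lem:normal}
We may assume that $\min_jp_j=0$, that $p_j<p_*=1$ for every original object $j$, and that $w_h\le1$ for every agent $h$.
\end{lemma}
\begin{proof}
Suppose that some agent holds only items of $*$. Then~\eqref{eq:approx} gives $1+y_{h,*}\ge v_h\cdot y_h\ge2-\eta$ for every $h$, and so $y_{h,*}\ge1/2$. This needs at least $n/2>NT$ units of $*$, which is a contradiction. Hence every agent holds some original object.

Whenever agent $h$ holds an original object $j$, \eqref{eq:support} gives $p_*-p_j\ge w_h(2-v_{h,j})\ge w_h>0$. Every original object is held by somebody, so $*$ is strictly the most expensive object. Shift all prices, and all $q_h$ in the opposite direction, so that the least price is zero. Then scale $w$, $p$, and $q$ so that $p_*=1$. The same inequality now gives $w_h\le1$.
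\end{proof}

\begin{lemma}\label{lem:budgets}
Let $\beta_h=p\cdot y_h$ and $\beta=\min_h\beta_h$. Then $\beta>0$ and $\beta_h\le(1+\varepsilon)\beta$ for all $h$.
\end{lemma}
\begin{proof}
For two agents $h$ and $h'$ let $A=v_h\cdot(y_h-y_{h'})$ and $A'=v_{h'}\cdot(y_{h'}-y_h)$. By~\eqref{eq:approx} both are at least $-\eta$. By~\eqref{eq:support} and $w_h\le1$,
\[
\beta_h-\beta_{h'}\le w_hA\le A+\eta\le A+A'+2\eta .
\]
The right side is symmetric in $h$ and $h'$, so
\begin{equation}\label{eq:step}
|\beta_h-\beta_{h'}|\le(v_h-v_{h'})\cdot(y_h-y_{h'})+2\eta .
\end{equation}

Fix a buyer $i$, and let $(i,T)$ denote any one of its main agents. Let $G_r=\sum_{j\ne*}R_{i,j}\,y_{(i,r),j}\in[0,1]$. For the agents $(i,r+1)$ and $(i,r)$ the right side of~\eqref{eq:step} is $(G_{r+1}-G_r)/T+2\eta$. These terms telescope, so every agent on the chain spends within $1/T+2T\eta$ of agent $(i,0)$. The agents $(i,0)$ all have the same values, so by~\eqref{eq:step} their spendings differ by at most $2\eta$. Thus any two spendings differ by at most
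\[
\frac2T+(4T+2)\eta\le\frac3T=\frac{\varepsilon^2}{8N}.
\]

The total spending is at least $NT$, the price of all units of $*$. As $n\le2NK$, some agent spends at least $T/(2K)=\varepsilon/(4N)$. Hence $\beta\ge\varepsilon/(8N)$, and any two spendings differ by at most $\varepsilon\beta$.
\end{proof}

\begin{lemma}\label{lem:hz}
An $\varepsilon$-equilibrium can be computed from $y$ and $p$ in polynomial time.
\end{lemma}
\begin{proof}
Let $\bar y_i$ be the average of $y_h$ over the main agents of buyer $i$. Then $\bar y_{i,*}\le NT/K=\varepsilon/2$. For each original object $j$ the amount $1-\sum_i\bar y_{i,j}\ge0$ is left over, and these amounts add up to $\sum_i\bar y_{i,*}$. Obtain a doubly stochastic matrix $\xi$ from $\bar y$ by replacing the shares of $*$ with the leftover amounts. Let $\hat p_j=p_j/\beta$ for the original objects. Then $\min_j\hat p_j=0$.

The replacement does not increase any cost, because $*$ is the most expensive object. So~(1) follows from Lemma~\ref{lem:budgets}. For~(2) let $y'$ be a probability vector on the original objects with $p\cdot y'\le\beta$. For each main agent $h$ of buyer $i$, \eqref{eq:support} gives
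\[
w_h\,R_i\cdot y'\le\beta+q_h\le\beta_h+q_h=w_h\,v_h\cdot y_h .
\]
Dividing by $w_h$ and averaging gives $R_i\cdot y'\le R_i\cdot\xi_i+2\bar y_{i,*}\le R_i\cdot\xi_i+\varepsilon$.
\end{proof}

\section{Goods with Copies and Capacities}\label{sec:goods}

For goods we place the brackets on the prices. This covers two settings in which the supplies are upper bounds, that is, $s^-=0$.
\begin{enumerate}
\item[(A)] We have $a_i=0$ for all $i$, while $u_i$ and $b_i$ may differ between agents. An example is course allocation, where a student takes at most one seat per course, is eligible for only some courses, and has a personal limit on the number of courses.
\item[(B)] All agents have the same bounds. An example is the assignment of a fixed number of distinct reviewers to each paper, where every reviewer has a maximum load.
\end{enumerate}
In (A) an agent may be unable to use another agent's whole bundle, so envy refers to the parts that it can use. In (B) the guarantee below implies EF1 as defined in Section~\ref{sec:problem}.

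\begin{theorem}\label{thm:goods}
In settings (A) and (B) with goods there is an fPO allocation $X$ with the following property. Every nonempty bundle $X_h$ contains an item $g$ such that $v_i\cdot X_i\ge v_i\cdot Z$ for every agent $i$ and every integral bundle $Z\le X_h-e_g$ with $Z\le u_i$ and $|Z|\le b_i$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:fixed} with $\Pi=[0,B]^J$, $c_i(p)=p$, and $\theta_i=-\tau_i$, where $\tau_i=t_i+\gamma w_i$. Then every agent with $w_i>\delta$ has the least $\tau_i$.

\emph{Equal budgets.} The number $\mu=\min_{y\in P_i}p\cdot y$ does not depend on $i$. In (A) it is zero, and in (B) the polytopes coincide. Let $i$ have the largest weight, so that $\tau_i$ is minimal. Fact~\ref{fact:LH}(1) gives $\tau_i\ge\mu+\gamma/n$.

Suppose that $w_h=\delta$. Agent $h$ likes $x_h$ at least as much as a bundle of price $\mu$, so $t_h\le p\cdot x_h\le\mu+\delta D$. By~\eqref{eq:delta} this gives $\tau_h\le\mu+\delta(D+\gamma)<\tau_i$, which is a contradiction. Hence all weights exceed $\delta$, and all $\tau_i$ have a common value $\tau$.

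\emph{Envy.} Run the Bracket Method with $c_i=p$. Its output $X$ is fPO by Theorem~\ref{thm:round}(a). Let $g$ be the most expensive item of $X_h$. By Theorem~\ref{thm:round}(b),
\[
X_h'\ge X_h-e_g,\qquad p\cdot X_h'\le\tau,\qquad\text{and}\qquad p\cdot X_i\ge\tau-\gamma w_i\ \text{ for all } i .
\]
Given $i$ and $Z$ as in the statement, let $Z'=Z$ in (A) and $Z'=X_h'$ in (B). In both settings $Z'\in P_i$, $Z'\ge Z$, and $p\cdot Z'\le\tau$. Since $X_i$ is a first choice,
\[
w_i(v_i\cdot X_i-v_i\cdot Z')\ge p\cdot X_i-p\cdot Z'\ge-\gamma w_i .
\]
By the choice of $\gamma$ it follows that $v_i\cdot X_i\ge v_i\cdot Z'\ge v_i\cdot Z$.
\end{proof}

\end{document}
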